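# On separation of variables in moving coordinates for the Schrödinger equation on a Riemannian manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a local solution of the two classification problems of variable separation for the Schrödinger equation with a time-independent potential on a Riemannian manifold of any dimension. All time-dependent separable coordinate systems are shown to arise from fixed ones by translations of flat factors and dilations of conical factors. We then prove that an equation separable in such coordinates is also separable in fixed coordinates, in general of a different shape. Hence moving coordinates yield no new potentials. This extends the classification of Zhdanov, Revenko and Fushchych from the Euclidean plane to every Riemannian manifold. We treat Euclidean space, the anisotropic oscillator and curved surfaces explicitly, and show that the second result fails for Lorentzian metrics.

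## I. Introduction

Let $(M,g)$ be an $n$-dimensional Riemannian manifold with Laplace–Beltrami operator $\Delta$, and let $V$ be a real function on $M$. We study separation of variables (*SV*) in the equation

$$iu_t+\Delta u=V(x)u \tag{1}$$

by means of the Ansatz

$$u=Q(t,x)\,\varphi_0(t)\prod_{i=1}^n\varphi_i\bigl(\omega_i(t,x)\bigr). \tag{2}$$

The real coordinates $\omega_i$ may depend on time, although $g$ and $V$ do not. Two problems arise: to find the potentials for which SV is possible, and to find all separable coordinate systems for each of them.

In the Euclidean plane, particular potentials were treated in [1, 2], and partial classification results were obtained in [3]. Zhdanov, Revenko and Fushchych [4] then classified all potentials $V(x_1,x_2)$ and studied the anisotropic oscillator in detail. Reid [5] dealt with the free equation in higher dimensions. Kalnins and Miller [6] developed the theory on Riemannian manifolds, allowing time-dependent scalar and vector potentials, and obtained the coordinates for spheres and Euclidean spaces. Zhdanov and Zhalij [7] classified the separable time-dependent electromagnetic potentials in $\mathbb R^3$.

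When the potentials may depend on $t$, they can absorb the inertial forces of a moving frame. Time independence of $V$ is an additional over-determined condition. As far as we know, it has been resolved for arbitrary $V$ only in the plane [4]. There, every potential on the final list belongs to one of the four families that separate in fixed Cartesian, polar, parabolic or elliptic coordinates.

We use the definition of [4, 7], which builds on that of Koornwinder [8]. Consider the ordinary differential equations (*ODEs*)

$$i\dot\varphi_0=G_0(t,\varphi_0;\lambda),\qquad \varphi_i''=G_i(\omega_i,\varphi_i,\varphi_i';\lambda),\qquad \lambda=(\lambda_1,\dots,\lambda_n), \tag{3}$$

where the complex matrix $(\partial G_\mu/\partial\lambda_a)$ has rank $n$.

**Definition 1.** Eq. (1) *admits SV* in the coordinates $t,\omega$ if, for some $Q\neq0$ and some system (3), inserting (2) into (1) and using (3) gives an identity in $\varphi_\mu,\varphi_i',\lambda$.

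We solve both problems for every $(M,g)$. Theorem 1 describes all separable coordinate systems in terms of fixed ones. Theorem 2, our main result, states that **if (1) admits SV at all, then it admits SV in time-independent coordinates**. Freezing time does not prove this, because the frozen coordinates need not separate the stationary equation (Remark 4). A different system has to be constructed.

All data are smooth and all statements are local. We pass freely to neighbourhoods of points of an open dense set. In particular, any finitely many functions may be assumed to be each identically zero or nowhere zero.

## II. Classification of coordinate systems

We begin with three remarks on known material.

*Remark 1.* We multiply $u$ by the square root of the Riemannian density, so that $\Delta$ and $H=-\Delta+V$ act on half-densities. Changes of coordinates are then unitary. Two real symmetric second-order operators with the same principal symbol differ by a function.

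*Remark 2.* A *Stäckel system* is a family of operators

$$X_a=\sum_i (B^{-1})_{ai}\bigl(-\partial_i^2+v_i(\omega_i)\bigr),\qquad a=1,\dots,n, \tag{4}$$

where $B=(B_{ia}(\omega_i))$ is real and invertible and the $v_i$ are real. The $X_a$ commute and are symmetric with respect to $|\det B|\,d\omega$ [9]. We let them act on half-densities by conjugating with $|\det B|^{1/2}$. Their symbols $K_a$ span a space $\mathfrak a$.

If $g^{-1}\in\mathfrak a$, we call the coordinates a *web* of $g$. The web *separates* $V$ if $-\Delta+V=\sum T_aX_a$ for some constants $T_a$ and some $v_i$. This is $R$-separation of the stationary equation $H\psi=E\psi$. These notions are invariant under $\omega_i\to\Omega_i(\omega_i)$. A *pencil* is an affine space of potentials, and a web separates it if it separates each member.

*Remark 3.* For a web write $g=\sum h_i^2d\omega_i^2$ and $\Gamma_{ij}=\partial_j\ln h_i$. The following facts are classical [10, 11].

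(a) The space $\mathfrak a$ consists of all Killing tensors that are diagonal in the web. Their eigenvalues $\rho_i$ are the solutions of

$$\partial_j\rho_i=2(\rho_i-\rho_j)\Gamma_{ij}\qquad\text{for all } i,j, \tag{5}$$

and can be prescribed arbitrarily at one point.

(b) A function $f$ is a *multiplier*, that is, has the form $\sum h_i^{-2}v_i(\omega_i)$, if and only if $d(K\,df)=0$ for all $K\in\mathfrak a$.

Constants are multipliers. A web that separates $V$ separates $V+f$ exactly when $f$ is a multiplier.

Subscripts $i,j,k$ on $f,S,F,r$ will denote derivatives in $\omega$. If $\operatorname{Hess}f$ is diagonal, then $f_{ij}=\Gamma_{ij}f_i+\Gamma_{ji}f_j$ for $i\ne j$. By (5), the components of $d(K\,df)$ are then

$$\partial_j(\rho_if_i)-\partial_i(\rho_jf_j)=3(\rho_i-\rho_j)f_{ij}. \tag{6}$$

The determining equations take the following form, which is essentially known [4, 6, 7]. It is derived in Appendix 1.

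**Lemma 1.** *Eq. (1) admits SV in $t,\omega$ if and only if there are a Stäckel system (4), independent of $t$, and real functions $S(t,x)$, $T_a(t)$, $T_0(t)$ such that*

$$\partial_t\omega_i+2\nabla S\cdot\nabla\omega_i=0, \tag{7}$$

$$H+W=\sum_aT_a(t)X_a+T_0(t),\qquad W=\partial_tS+|\nabla S|^2 . \tag{8}$$

*Here $\partial_t$ is taken at fixed $x$, and the $X_a$ are written in the coordinates $\omega(t,\cdot)$.*

In particular, SV in time-independent coordinates means that a web separates $V$.

The next lemma lets us work on groups of coordinates independently. Suppose we are given disjoint index sets $C$ such that each $h_i$, $i\in C$, depends only on $\omega^C=(\omega_j)_{j\in C}$. Let $N$ be the set of remaining indices. Denote by $M_C$ the factor with metric $g_C=\sum_{i\in C}h_i^2d\omega_i^2$, and by $M_N$ the factor with coordinates $\omega^N$.

**Lemma 2.** *After a constant linear change of the $X_a$, those with $a\in N$ form a Stäckel system on $M_N$. If $g^{-1}=\sum T_aK_a$, then*

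$$\sum_{a\in C}T_aX_a=-\Delta_C+U_C+\sum_{a\in N}U_C^aX_a, \tag{9}$$

*where the web $\omega^C$ of $g_C$ separates the pencil $U_C+\operatorname{span}\{U_C^a\}$.*

*Conversely, take a Stäckel system on $M_N$ and any webs on the $M_C$ separating these pencils. Then the combined coordinates carry a Stäckel system whose span contains the $X_a$, $a\in N$, and all right-hand sides of (9).*

*Proof.* Normalize $B$ to be the identity at one point. Since $\Gamma_{ik}=0$ for $i\in C$, $k\notin C$, the equations (5) for $(\rho_i)_{i\in C}$ form a closed linear system. Hence these eigenvalues of $K_a$ vanish for $a\notin C$. So $B^{-1}$ and $B$ are block triangular: rows of $B$ in $C$ have non-zero entries only in the columns $C\cup N$, and rows in $N$ only in the columns $N$.

Therefore $\det B$ factorizes, and

$$\sum_{a\in C}T_aX_a=\sum_{i\in C}h_i^{-2}\Bigl(-\partial_i^2+v_i-\sum_{a\in N}B_{ia}(\omega_i)X_a\Bigr).$$

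This is (9), with the multipliers $U_C^a=-\sum_{i\in C}h_i^{-2}B_{ia}$. For the converse, read $v_i$ and $B_{ia}$ off the given webs and assemble the block triangular matrix. ∎

We now integrate (7), (8). Let $\delta=\partial_t+\mathcal L_{2\nabla S}$ be the time derivative at fixed $\omega$. By (8), $g^{-1}=\sum T_a(t)K_a$, so $\delta g^{-1}$ and $\delta^2g^{-1}$ belong to $\mathfrak a$. Since $\delta g=4\operatorname{Hess}S$, the Hessian of $S$ belongs to $\mathfrak a$. Its eigenvalues are $\nu_i=\frac12\delta\ln h_i$.

**Lemma 3.** *For all $i,j$ we have $(\nu_i-\nu_j)S_{ij}=0$ and*

$$S_i\,\partial_j\nu_i=0. \tag{10}$$

*Proof.* Identify contravariant symmetric tensors with polynomials in the momenta $p$. Let $\mathcal GA=\frac12\{A,|p|^2\}$ be the derivative along the geodesic flow. Then $\mathcal G^2f=\operatorname{Hess}f(p,p)$, and $\mathcal G^3S=0$ because $\operatorname{Hess}S$ is a Killing tensor.

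The operator $\delta$ is a derivation of the Poisson bracket, and $\delta|p|^2=-4\mathcal G^2S$. Thus $\delta\mathcal GA=\mathcal G\delta A-2\{A,\mathcal G^2S\}$. We also have $\{S,\mathcal G^2S\}=\mathcal G|\nabla S|^2$ and $\{\mathcal GS,\mathcal G^2S\}=\mathcal G\{S,\mathcal G^2S\}$. It follows that

$$\delta\,\mathcal G^2S=\mathcal G^2\widetilde S,\qquad \widetilde S=\delta S-4|\nabla S|^2 .$$

Hence $\operatorname{Hess}\widetilde S\in\mathfrak a$ as well.

Suppose $\operatorname{Hess}f\in\mathfrak a$ has eigenvalues $\mu_i$. The form $\operatorname{Hess}f\cdot df=\frac12d|\nabla f|^2$ is closed, so (6) gives $(\mu_i-\mu_j)f_{ij}=0$. Apply this to $f=S$, and to $f=\widetilde S+cS$ for every constant $c$. On the open set where $\nu_i\ne\nu_j$ we obtain $S_{ij}=0$ and $\widetilde S_{ij}=0$.

As $\delta$ commutes with $\partial_i$ and $\partial_j$, on this set $(\delta S)_{ij}=0$ too. Consequently

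$$0=\partial_j\partial_i|\nabla S|^2=\partial_j(2\nu_iS_i)=2S_i\,\partial_j\nu_i .$$

At points where $\nu_i=\nu_j$, equation (5) gives $\partial_j\nu_i=0$ directly. ∎

Group the indices into classes with equal $\nu_i$. Call a class $C$ *moving* if $S_i\neq0$ for some $i\in C$, and let $N$ be the union of the other classes.

For a moving class, (10) shows that the common eigenvalue $\nu_C$ depends only on $t$. By (5) and Lemma 3, $\Gamma_{ik}=0$ and $S_{ik}=0$ for $i\in C$, $k\notin C$. Up to a function of $t$, therefore, $S=\sum S_C(t,\omega^C)$. Moreover,

$$h_i(t,\omega)=\sigma_C(t)\,h_i(t_0,\omega^C)\quad(i\in C),\qquad \dot\sigma_C=2\nu_C\sigma_C,\quad\sigma_C(t_0)=1 .$$

Take $x=\omega(t_0,\cdot)$ as fixed coordinates on $M$. Equation (7) reads $\partial_t\omega_i=-2h_i^{-2}S_i$, and this system decouples over the classes. Hence $x^N=\omega^N$ and $x^C=\psi_C(t)(\omega^C)$. Here $\psi_C(t)$ is a local homothety of $(M_C,g_C)$ with ratio $\sigma_C$ and velocity $2\nabla S_C$, so $\operatorname{Hess}S_C=\nu_Cg_C$ on $M_C$. Also $W=\sum W_C(t,x^C)$.

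Apply Lemma 2 at time $t_0$. For $a\in C$ we have $T_a(t)=\sigma_C^{-2}T_a(t_0)$, and $\psi_C$ carries $\sigma_C^{-2}\Delta_C$ into $\Delta_C$. So (8) becomes

$$H+\sum_CW_C=\sum_C\Bigl(-\Delta_C+\sigma_C^{-2}\,U_C\circ\psi_C^{-1}+\sigma_C^{-2}\sum_{a\in N}(U_C^a\circ\psi_C^{-1})X_a\Bigr)+\sum_{a\in N}T_aX_a+T_0 .$$

Setting $t=t_0$ gives

$$H=\sum_C\Bigl(-\Delta_C+V_C+\sum_{a\in N}V_C^aX_a\Bigr)+\sum_{a\in N}\tau_aX_a+\text{const}, \tag{11}$$

with $V_C=U_C-W_C(t_0)$, $V_C^a=U_C^a$ and constants $\tau_a$.

The operators $1$ and $X_a$, $a\in N$, are linearly independent over functions, and different $C$ involve different variables. Thus, given (11), equation (8) is equivalent to the following relations on each factor:

$$\sigma^2(V+W)\circ\psi\doteq U,\qquad \sigma^2\,V^a\circ\psi\doteq V^a . \tag{12}$$

We have dropped the label $C$, and $\doteq$ denotes equality up to a function of $t$. There are two cases.

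*Case 1: $\nu=0$.* The field $\nabla S$ is parallel, so $\psi(t)$ is a translation by a parallel vector $w(t)$ with $w(t_0)=0$. Let $P$ be the span of the $w(t)$. Then $M_C=P\times M'$ is a Riemannian product. With Cartesian coordinates $y$ on $P$, we have $S\doteq\frac12\dot w\cdot y$ and $W\doteq\frac12\ddot w\cdot y$.

Differentiating (12) in $t$ shows that $\partial_{\dot w}V+\frac12\dddot w\cdot y$ and $\partial_{\dot w}V^a$ are constant on $M_C$. The vectors $\dot w(t)$ span $P$, so

$$V=q(y)+\widehat V,\qquad V^a=l^a\cdot y+\widehat V^a .$$

Here $q$ is a polynomial of degree at most two, with Hessian $A$, and $\widehat V,\widehat V^a$ are functions on $M'$. Now (12) reduces to

$$U=V+m\cdot y+\text{const},\qquad \ddot w+2Aw=2m,\qquad m\in P\ \text{constant}. \tag{13}$$

*Case 2: $\nu\ne0$.* Put $D=\nabla S(t_0)/\nu(t_0)$ and $r=|D|$. Then $\nabla D$ is the identity and $D=\nabla(r^2/2)$, so $M_C$ is a cone with dilation field $D$.

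For a parallel field $e$, put $e\cdot y=g(e,D)$; this function has gradient $e$. Let $\mathcal Q$ be the space of functions whose Hessian is a constant multiple of $g$. It is spanned by $1$, the functions $e\cdot y$ and $r^2$, on which $D$ has the eigenvalues $0,1,2$.

Write $\nabla S=\nu D+e(t)$ with $e(t)$ parallel, and let $P$ be the span of the $e(t)$. Then $\psi(t)$ is dilation by $\sigma$ followed by translation by some $w(t)\in P$, and

$$S\doteq\frac{\dot\sigma}{4\sigma}(r^2-2w\cdot y)+\frac12\dot w\cdot y,\qquad W\doteq\frac{\ddot\sigma}{4\sigma}(r^2-2w\cdot y)+\frac12\ddot w\cdot y .$$

Differentiating (12) gives $(\nu D+\partial_{e(t)}+2\nu)V\in\mathcal Q$. Since $e(t_0)=0$, we get first $(D+2)V\in\mathcal Q$, and then $\partial_eV\in\mathcal Q$ for all $e\in P$. The operator $D+2$ is invertible on $\mathcal Q$, so

$$V=\widehat V+\kappa r^2+l\cdot y+\text{const},\qquad (D+2)\widehat V=0 .$$

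For $e\in P$, the function $\partial_e\widehat V$ lies in $\mathcal Q$ and is annihilated by $D+3$. It therefore vanishes. In the same way, after absorbing a constant into $\tau_a$, we get $(D+2)V^a=0$ and $\partial_eV^a=0$.

Now (12) reduces to

$$U=\widehat V+\kappa_0r^2+m\cdot y+\text{const},\qquad \ddot\sigma+4\kappa\sigma=\frac{4\kappa_0}{\sigma^{3}},\qquad \ddot w+4\kappa w+2l=\frac{2m}{\sigma^{3}}, \tag{14}$$

with constant $\kappa_0$ and $m$. The equation for $\sigma$ is the Ermakov–Pinney equation [12]. As $\sigma$ is not constant, projecting the last equation orthogonally to $P$ shows that $l,m\in P$.

Conversely, data of either kind satisfy (12) for any solutions of the ODEs in (13) or (14). The converse part of Lemma 2 then gives (8). We have proved the following.

**Theorem 1.** *Locally, Eq. (1) admits SV in $t,\omega$ if and only if these conditions hold.*

1. *$M$ is a product of manifolds $M_C$ and $M_N$, and $H$ has the form (11), where the $X_a$ are a Stäckel system on $M_N$.*
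2. *The coordinates $\omega$ consist of the fixed Stäckel coordinates on $M_N$ and of a web on each $M_C$ moved by maps $\psi_C(t)$. Before it is moved, this web separates the pencil $U_C+\operatorname{span}\{V_C^a\}$.*
3. *Each $M_C$ is a Riemannian product $P\times M'$ with $P$ Euclidean, of one of two types.*

   **T.** *$V_C=q(y)+\widehat V$ and $V_C^a=l^a\cdot y+\widehat V^a$, where $\deg q\le2$ and $\widehat V,\widehat V^a$ are functions on $M'$. The map $\psi_C$ is translation by $w\in P$, and (13) holds.*

   **D.** *$M'$ is a cone or a point, and $V_C=\widehat V+\kappa r^2+l\cdot y$, where $\widehat V$ and the $V_C^a$ are functions on $M'$ homogeneous of degree $-2$. The map $\psi_C$ is dilation by $\sigma$ followed by translation by $w\in P$, and (14) holds with $l,m\in P$.*

## III. Classification of potentials

*Remark 4.* Take $V=\kappa r^2+\beta x_2^{-2}$ in the plane, with $\kappa\neq0$. The function $x_2^{-2}$ is a multiplier of the parabolic web $2x_1=\omega_1^2-\omega_2^2$, $x_2=\omega_1\omega_2$. By (14) with $\kappa_0=0$, this web separates (1) when it is dilated by a solution of $\ddot\sigma+4\kappa\sigma=0$. But $r^2$ is not a multiplier of it, so none of the frozen coordinate systems separates $V$.

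We shall build the required fixed web by first taking a limit of webs and then replacing the conical pieces of the limit by spherical coordinates.

Killing tensors of rank two on a connected domain are determined by their 2-jets at a point, so they form a finite-dimensional space. An $n$-dimensional subspace is called a *Stäckel algebra* if it contains $g^{-1}$ and its elements commute both under the Poisson bracket and as endomorphisms. We take limits in the Grassmannian, following the point of view of Schöbel [13].

In the rest of this section $F$ denotes a function with $\operatorname{Hess}F=\varepsilon g$, $\varepsilon\in\{0,1\}$. We put $\xi=\nabla F$ and let $L=\mathcal L_\xi$ act on contravariant Killing tensors. The next two lemmas are proved in Appendix 2.

**Lemma 4.** (i) *Near each point of an open dense set, a Stäckel algebra $\mathfrak a$ is the algebra of a web. There is a 1-form $c(K)$, linear in $K$, such that this web separates $V$ if and only if*

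$$d\bigl(K\,dV+c(K)\bigr)=0\quad\text{for all }K\in\mathfrak a. \tag{15}$$

*When (15) holds we say that $\mathfrak a$ separates $V$.*

(ii) *If $\mathfrak a_k$ separates $V_k$, $\mathfrak a_k\to\mathfrak a$, and $V_k\to V$ in $C^2$ locally, then $\mathfrak a$ is a Stäckel algebra separating $V$.*

(iii) *Let $V_s$, $s\in\mathbb R$, be an analytic curve in a finite-dimensional space of functions, with $\partial_sV_s=(\xi+2\varepsilon)V_s$. If $\mathfrak a$ separates $V_0$, then $e^{sL}\mathfrak a$ is a Stäckel algebra separating $V_s$.*

**Lemma 5.** *We have $L(L+\varepsilon)(L+2\varepsilon)=0$. If $\varepsilon=1$, then $LK=0$ implies $K\,dF=0$, and $LK=-2K$ implies $d(K\,dF)=0$.*

The main step is the following statement about the stationary equation.

**Lemma 6.** *Let $\mathcal V$ be a pencil such that $(\xi+2\varepsilon)V$ is constant for each $V\in\mathcal V$. If a Stäckel algebra separates $\mathcal V$, then locally some web separates $\mathcal V+\mathbb RF$.*

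*Proof.* We may assume $\xi\ne0$.

*Step 1: an invariant web.* Let $\mathfrak a$ separate $\mathcal V$. For $V\in\mathcal V$, the curve in Lemma 4(iii) is $V$ plus a constant. So every $e^{sL}\mathfrak a$ separates $\mathcal V$.

By Lemma 5, $L$ has real spectrum. The Plücker vector of $e^{sL}\mathfrak a$ is therefore a finite sum of terms $s^je^{\mu s}$, with $\mu$ real, times constant vectors. Hence $e^{sL}\mathfrak a$ has a limit $\mathfrak b$ as $s\to+\infty$. This limit is $L$-invariant, and it separates $\mathcal V$ by Lemma 4(ii).

The flow of $\xi$ preserves the web of $\mathfrak b$, so $\xi=\sum\xi^i(\omega_i)\partial_i$. After reparametrization, $\xi=\sum_{i\in J}\partial_i$ for an index set $J$. Then $F_i=h_i^2$ for $i\in J$, and $F_k=0$ for $k\notin J$.

*Step 2: the metric.* Join distinct $i,j\in J$ when $F_{ij}\neq0$, and let $C$ run over the components of this graph. Each $h_i$, $i\in C$, depends only on $\omega^C$, and $F=\sum F_C(\omega^C)$.

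If $K\in\mathfrak b$ has eigenvalues $\rho_i$, then $(L+2\varepsilon)K$ has eigenvalues $\xi\rho_i$. For $i\in J$, equation (5) gives

$$\xi\rho_i=(\Lambda\rho)_i:=\sum_{j\in J}\frac{F_{ij}}{F_i}(\rho_i-\rho_j). \tag{16}$$

Thus at each point the surjection $\mathfrak b\to\mathbb R^J$, $K\mapsto(\rho_i)_{i\in J}$, intertwines $L+2\varepsilon$ with $\Lambda$. The operator $\Lambda$ is self-adjoint for the positive definite form $\sum F_i\rho_i^2$.

If $\varepsilon=0$, then $\Lambda^3=0$ and hence $\Lambda=0$. The graph has no edges, so $F$ is a multiplier and the lemma follows.

Now let $\varepsilon=1$. Then $\mathfrak b$ is the sum of the eigenspaces of $L$ for the eigenvalues $0,-1,-2$. By Lemma 5, the first of these maps to zero in $\mathbb R^J$. So $\Lambda$ is an orthogonal projection, and its kernel is the image of the last eigenspace.

By Lemma 5 and (6), vectors in this kernel are constant on each $C$. By (16), all such vectors lie in the kernel. Consequently $I-\Lambda$ is the operator of averaging over each $C$ with the weights $F_j$.

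Fix $C$ with at least two elements. Choose the additive constant in $F_C$ so that $\xi F_C=2F_C$, and put $r^2=2F_C=\sum_{j\in C}F_j$. Comparing off-diagonal entries of $\Lambda$ gives $F_{ij}=F_iF_j/r^2$, that is, $r_{ij}=0$, for distinct $i,j\in C$.

So $r$ is a sum of functions of one variable. Since $\xi r=r$, we can write $r=\sum_{i\in C}z_i^2$, where $z_i^2=r_i=F_i/r>0$ depends only on $\omega_i$ and $\partial_iz_i=z_i/2$. This yields

$$g_C=4|z|^2\sum_{i\in C}dz_i^2,\qquad F_C=\tfrac12|z|^4,\qquad \xi|_{M_C}=\tfrac12\sum_{i\in C}z_i\partial_{z_i}. \tag{17}$$

*Step 3: the potentials.* Let $V\in\mathcal V$. By Lemma 2, with $N$ the complement of $J$, the operator $-\Delta+V$ has the form (11). Its Lie derivative along $\xi$ equals $-2(-\Delta+V)$ plus a constant, and $\xi$ does not act on $M_N$. Comparing the coefficients of $1$ and the $X_a$ shows that $(\xi+2)Y$ is constant for each $Y\in V_C+\operatorname{span}\{V_C^a\}$.

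On a factor (17), consider the operator $-(4|z|^2)^{-1}\sum\partial_{z_i}^2$, which is symmetric with respect to $|z|^2dz$. It is a Stäckel operator of the web $z$ and has degree $-2$ under $\xi$. Hence $-\Delta_C+Y$ differs from it by a multiplier $|z|^{-2}\sum v_i(z_i)$ that $\xi+2$ maps to a constant.

This condition says that $\sum(\frac12z_iv_i'+v_i)$ is a constant multiple of $|z|^2$. Its solutions are $v_i=\alpha_iz_i^{-2}+cz_i^2+c_i$ with $\sum c_i=0$. So for every constant $\mu$,

$$-\Delta_C+Y+\mu F_C=\frac1{4|z|^2}\Bigl(-\sum\partial_{z_i}^2+4\sum\frac{\alpha_i}{z_i^2}\Bigr)+\frac\mu2|z|^4+c. \tag{18}$$

*Step 4: the new web.* Put $z=R\hat z$ with $|\hat z|=1$. The right-hand side of (18) is an operator in $R$ plus $(4R^4)^{-1}$ times

$$-\Delta_{\rm sphere}+4\sum\alpha_i\hat z_i^{-2}.$$

The latter operator separates in the standard spherical angles for all $\alpha_i$, as one sees by putting $\hat z_1=\cos\theta$ and using induction on the dimension. By Lemma 2, spherical coordinates in $z$-space therefore form a web of $g_C$ that separates every $Y+\mu F_C$.

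Replace the web $z$ by this one on each factor (17). Keep the coordinates on $M_N$ and on the one-dimensional factors, where every potential is separated. The resulting web does not depend on $V$, and by Lemma 2 it separates $V+\mu F$. ∎

**Theorem 2.** *Let $(M,g)$ be a Riemannian manifold of any dimension. Suppose Eq. (1) admits SV on an open set $\mathcal O\subset\mathbb R\times M$. Then, near every point of an open dense subset of the projection of $\mathcal O$ to $M$, it admits SV in time-independent coordinates. Equivalently, the stationary equation $-\Delta\psi+V\psi=E\psi$ is $R$-separable in orthogonal coordinates there.*

*Proof.* Apply Theorem 1 near a generic point of $\mathcal O$. By Lemma 2, it is enough to find on each $M_C$ a web separating $V_C+\operatorname{span}\{V_C^a\}$. We drop the label $C$ and start from the algebra $\mathfrak a$ that separates $U+\operatorname{span}\{V^a\}$.

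*Type T.* Since $A$ is symmetric, we can write $m=Ae+m_0$ with $e,m_0\in P$ and $Am_0=0$. Translation of $y$ by $-e$ changes $U$ into $V+m_0\cdot y$ plus a constant, and changes each $V^a$ by a constant. By Lemma 4(iii), some Stäckel algebra separates

$$\mathcal V=V+m_0\cdot y+\operatorname{span}\{V^a\}.$$

Each member of $\mathcal V$ has constant derivative along $m_0$. Lemma 6 with $F=m_0\cdot y$ now gives the required web.

*Type D.* Apply Lemma 4(iii) with $\xi=D$. The algebra $e^{sL}\mathfrak a$ separates

$$\widehat V+\kappa_0e^{4s}r^2+e^{3s}m\cdot y+\operatorname{span}\{V^a\}.$$

Let $s\to-\infty$ along a sequence for which these algebras converge. By Lemma 4(ii), the limit separates $\mathcal V=\widehat V+\operatorname{span}\{V^a\}$.

If $\kappa=0$, apply Lemma 6 with $F=l\cdot y$. If $\kappa\ne0$, apply it with $F=\frac12r^2+\frac1{2\kappa}\,l\cdot y$. The hypothesis holds in both cases, because $l\in P$ and the members of $\mathcal V$ are annihilated by $\partial_l$ and $D+2$. In both cases $\mathcal V+\mathbb RF$ contains $V+\operatorname{span}\{V^a\}$. ∎

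## IV. Separation of variables in Euclidean space and on surfaces

Let $M=\mathbb R^n$. Here $c(K)=0$ [14], so a web separates exactly its multipliers.

In flat space the third derivative of $S$ is totally symmetric, so the Killing equation forces $\operatorname{Hess}S$ to be parallel. All the $\nu_i$ then depend only on $t$. By (5), $g$ is the Riemannian product of $M_N$ and the $M_C$, and the $V_C^a$ are constants. Theorems 1 and 2 give the following.

**Corollary 1.** *In $\mathbb R^n$, Eq. (1) admits SV if and only if $V$ is locally a multiplier of a Euclidean web. Every separable system is obtained from an orthogonal splitting of $\mathbb R^n$ in which $V$ is a sum of potentials on the summands. Each summand carries either a fixed separating web, or a web of type T or D with $V_C^a=0$.*

The Euclidean webs are listed in [15], so this classifies the potentials for every $n$. For $n=2$ it gives the four families of [4], and for $n=3$ the families attached to Eisenhart's eleven systems. The form of the Euclidean motions agrees with that found in [4–7].

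Consider the anisotropic oscillator $V=\sum k_ix_i^2$ with distinct non-zero $k_i$. The summands in Corollary 1 must be coordinate subspaces.

On a summand of type D, the function $\widehat V$ is a polynomial of degree $-2$ and hence vanishes. The potential on that summand is then isotropic, so the summand is an axis.

On a summand of type T, the vector $w-A^{-1}m$ is a classical trajectory. Translation along a trajectory, combined with a phase factor, is a symmetry of (1) [16]. Such a web is therefore equivalent to a fixed one.

Thus, up to symmetries, every separable system for this oscillator consists of a fixed separating web on a coordinate subspace and of coordinates $\omega_i=(x_i-w_i)/\sigma_i$ on the remaining axes, where

$$\ddot\sigma_i+4k_i\sigma_i=4\kappa_i\sigma_i^{-3},\qquad \ddot w_i+4k_iw_i=2m_i\sigma_i^{-3}$$

with arbitrary constants $\kappa_i,m_i$. After a change of unknowns, these are the ODEs integrated in Appendix 1 of [4].

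Moving coordinates also exist on curved spaces. Let $n=2$, and suppose there is a moving class. If $N$ is empty, the surface is a cone, or has a parallel field, or is a product of lines, so it is flat. Otherwise there is one moving coordinate $y$ and one fixed coordinate $\theta$. For $g=dy^2+h(y)^2d\theta^2$, the Laplacian on half-densities is

$$\partial_y^2+h^{-2}\partial_\theta^2-h^{-1/2}(h^{1/2})''.$$

Comparison with (11) gives the complete list.

**Corollary 2.** *On a surface with non-vanishing curvature, Eq. (1) admits SV in time-dependent coordinates if and only if, locally,*

$$g=dy^2+h(y)^2d\theta^2,\qquad V=V_1(y)+h^{-2}v(\theta)-h^{-1/2}(h^{1/2})'',$$

*where $v$ is arbitrary and one of the following holds:*

1. *$h^{-2}=y$, and $V_1$ is a polynomial of degree at most two;*
2. *$h^{-2}=\alpha y^{-2}+\beta$ with $\alpha\beta\ne0$, and $V_1=\kappa y^2+\mu y^{-2}+\mathrm{const}$.*

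*The moving coordinate is $y-w(t)$ in the first case and $y/\sigma(t)$ in the second.*

## V. Conclusion

For the Schrödinger equation with a time-independent potential on a Riemannian manifold, moving coordinates give additional families of separated solutions but no additional separable potentials.

Positivity of the metric is essential. Consider the Lorentzian equation

$$iu_t+u_{xy}=(x^{-2}+x)\,u .$$

Put $u=e^{-itx}U$, $x=e^{\omega_1+\omega_2}$ and $y+t^2/2=e^{\omega_1-\omega_2}$. The equation becomes

$$iU_t=\tfrac14e^{-2\omega_1}\bigl(-\partial_1^2+\partial_2^2+4e^{-2\omega_2}\bigr)U,$$

so it admits SV in the sense of Definition 1.

Suppose it also did so in fixed coordinates. Lemma 1 and criterion (15) hold for webs in any signature. So there would be a Killing tensor $K=\alpha p_x^2+2\gamma p_xp_y+\beta p_y^2$ with distinct eigenvalues, hence with $\alpha\neq0$, satisfying $d(K\,dV)=0$. The Killing equations show that $\alpha=\alpha(x)$ is a polynomial of degree at most two and that $2\gamma_y=-\alpha'$. The condition on $V$ then reads $\alpha V''+\frac32\alpha'V'=0$. This forces $\alpha^3$ to be a non-zero multiple of $x^6(x^3-2)^{-2}$, which is impossible.

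Our results are local and concern generic points. They cover separation into one first-order and $n$ second-order ODEs. Separation with several first-order ODEs, a question raised at the end of [4], is not treated here.

## Appendix 1. Derivation of the determining equations

Let $\mathcal L$ denote the Lie derivative of half-densities. For every real $S$,

$$e^{-iS}(i\partial_t-H)e^{iS}=i(\partial_t+\mathcal L_{2\nabla S})-H-W. \tag{A.1}$$

If (7) and (8) hold, then (A.1) turns (1) into $iU_t=(\sum T_aX_a+T_0)U$ in the coordinates $t,\omega$. This equation separates into

$$i\dot\varphi_0=\Bigl(\sum T_a\lambda_a+T_0\Bigr)\varphi_0,\qquad \varphi_i''=\Bigl(v_i-\sum_aB_{ia}\lambda_a\Bigr)\varphi_i,$$

and the rank condition holds.

Conversely, assume Definition 1. The substitution $u=QU(t,\omega)$ gives an equation

$$iU_t+\sum g^{ij}\partial_i\partial_jU+\sum\beta^i\partial_iU+\gamma U=0 .$$

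With $\eta_i=\varphi_i'/\varphi_i$, the required identity is

$$\frac{G_0}{\varphi_0}+\sum_ig^{ii}\frac{G_i}{\varphi_i}+\sum_{i\ne j}g^{ij}\eta_i\eta_j+\sum_i\beta^i\eta_i+\gamma=0 .$$

Each $G_i$ involves only one pair $(\varphi_i,\eta_i)$, so $g^{ij}=0$ for $i\neq j$. It then follows that $G_0=m_0(t,\lambda)\varphi_0$ and $G_i=m_i(\omega_i,\lambda)\varphi_i+A_i\varphi_i'$, where $A_i=-\beta^i/g^{ii}$ depends only on $\omega_i$. Multiplying $Q$ by functions of the single variables $\omega_i$, we make $A_i=0$. What remains is

$$m_0+\sum g^{ii}m_i+\gamma=0 .$$

Fix $\lambda^0$ and a point $(t_0,\omega^0)$. Put $\hat m_\mu=m_\mu-m_\mu|_{\lambda^0}$ and $\Lambda_a(\lambda)=-\hat m_a(\omega_a^0,\lambda)$. Evaluate $\hat m_0+\sum g^{ii}\hat m_i=0$ along the coordinate lines through $(t_0,\omega^0)$. This gives

$$\hat m_0=\sum T_a(t)\Lambda_a,\qquad \hat m_i=-\sum B_{ia}(\omega_i)\Lambda_a,$$

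with real $T_a$ and $B_{ia}$, and $B(\omega^0)=I$. By the rank condition the $\Lambda_a$ are linearly independent, so $\sum_ig^{ii}B_{ia}=T_a(t)$. The equation for $U$ is therefore $iU_t=(\sum T_aX_a+T_0)U$, where $v_i=m_i|_{\lambda^0}$ and $T_0=m_0|_{\lambda^0}$ may still be complex.

Write the half-density $u$ as $e^{\vartheta+iS}U\,|\det B\,d\omega|^{1/2}$ with $\vartheta$ and $S$ real. Let $\zeta$ be the velocity of points with constant $\omega$. Compare the equation for $U$ with (A.1). Since $H-\sum T_aX_a$ is a function, the first-order terms give

$$2\nabla\vartheta+i(2\nabla S-\zeta)=0 .$$

Thus $\vartheta=\vartheta(t)$ and $\zeta=2\nabla S$, which is (7). The remaining terms give $H+W-i\dot\vartheta=\sum T_aX_a+T_0$. The real part of this equality is (8), with $v_i$ and $T_0$ replaced by their real parts. This proves Lemma 1. ∎

## Appendix 2. Killing tensors and homotheties

*Proof of Lemma 4.* (i) Near generic points, the joint eigenspaces $E_1,\dots,E_k$ of $\mathfrak a$ are smooth distributions. Let $\rho_\alpha$ be the eigenvalue of $K\in\mathfrak a$ on $E_\alpha$. The Killing equation shows that $\rho_\alpha$ is constant along $E_\alpha$, and that

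$$e'(\rho_\alpha)=2(\rho_\beta-\rho_\alpha)\,g(\nabla_ee,e')$$

for unit fields $e\in E_\alpha$, $e'\in E_\beta$, $\alpha\neq\beta$. This is a closed linear system, so $K$ is determined by its value at one generic point. Hence $k=n$, and a basis of $\mathfrak a$ is pointwise independent.

We thus have $n$ functionally independent, simultaneously diagonalizable quadratic integrals in involution, whose span contains $g^{-1}$. Near almost every point, such a family comes from the Stäckel construction (see [17]).

For a Killing tensor $K$, put $\Delta_K=\operatorname{div}K\nabla$. The commutator $[\Delta,\Delta_K]$ has order at most two. Being real and antisymmetric, it has order at most one. Let $2c(K)$ be its vector part, regarded as a 1-form. Then $-\Delta+V$ commutes with $-\Delta_K+\Phi$ exactly when $d\Phi=K\,dV+c(K)$.

A web always separates some potential $V_*$, obtained by taking $v_i=0$. Since the $X_a$ commute, $V_*$ satisfies (15). The web separates $V$ exactly when $V-V_*$ is a multiplier, and by Remark 3(b) this is equivalent to (15).

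(ii) The conditions defining a Stäckel algebra are closed, and so is (15).

(iii) Let $\phi_s$ be the local flow of $\xi$. Near any given point and for small $s$, we have $e^{sL}K=\phi_s^*K$ and $V_s=e^{2\varepsilon s}\phi_s^*V_0$. Since $\phi_s^*g=e^{2\varepsilon s}g$, the assertion holds there for small $s$. At the given point all the required identities are analytic in $s$, so they hold for every $s$. ∎

*Proof of Lemma 5.* Let $\mathcal G$ be as in Lemma 3. Let $\iota A=\{F,A\}$, which is the derivative of $A$ in the momenta along $dF$. Since $LA=\{A,\xi\cdot p\}$ and $\xi F=2\varepsilon F+\text{const}$, we have

$$[\mathcal G,\iota]=-L,\qquad [L,\iota]=2\varepsilon\,\iota .$$

These are the relations of the Heisenberg algebra for $\varepsilon=0$ and of $\mathfrak{sl}_2$ for $\varepsilon=1$, familiar from the Schrödinger group [16]. For a Killing tensor, $\mathcal GK=0$, and the relations give

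$$\mathcal G\iota^kK=-k\,\iota^{k-1}\bigl(L+(k-1)\varepsilon\bigr)K. \tag{A.2}$$

As $K$ is quadratic in the momenta, $\iota^3K=0$. Applying (A.2) with $k=3,2,1$ in turn yields

$$\iota^2(L+2\varepsilon)K=0,\qquad \iota(L+\varepsilon)(L+2\varepsilon)K=0,\qquad L(L+\varepsilon)(L+2\varepsilon)K=0 .$$

Let $\varepsilon=1$. If $LK=0$, the middle identity gives $\iota K=0$, that is, $K\,dF=0$. If $LK=-2K$, then (A.2) with $k=2$ gives $\mathcal G\iota^2K=2\iota K$. This says that $2K\,dF=d\bigl(K(dF,dF)\bigr)$, so $K\,dF$ is closed. ∎
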